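\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Collapsed Limits of Almost Ricci Flat Manifolds without Singularities in Codimension Two}
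\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naber and Tian proved that if $M_i^n\to X^k$ with $|Rc_i|\to 0$, bounded diameter and bounded sectional curvature, then $X$ is a Ricci flat orbifold. We replace both bounds by sharp conditions. The curvature may blow up at any rate along a set $S\subseteq X$ with $\cH^{k-2}(S)=0$, and away from $S$ we need only noncollapsed local covers. The diameter may be infinite if the volume growth is less than quadratic. Then $X$ is a Ricci flat orbifold outside a closed set of vanishing $\cH^{k-2}$ measure, and the limit measure is a multiple of $\cH^k$. The conclusion can fail if $\cH^{k-2}(S)$ is merely finite, or if the growth is quadratic.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine when the Ricci flat equation survives collapse. We consider complete connected manifolds, with their normalized volumes $\nu_i=\Vol/\Vol(B_1(p_i))$, such that
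\begin{equation}\label{eq_setup}
(M_i^n,g_i,\nu_i,p_i)\stackrel{GH}{\longrightarrow}(X,d,\nu,p),\qquad |Rc_i|\leq\epsilon_i\to 0 .
\end{equation}
We assume that $X$ is not a point, and write $k$ for its dimension in the sense of Colding and Naber \cite{CoN}. Naber and Tian \cite[Theorem 1.2]{NT} proved that if $diam(M_i)=1$ and $|sec_i|\leq\Lambda$, then $X$ is a Ricci flat orbifold. They gave examples to show that neither bound can simply be dropped, and asked what might replace the diameter bound \cite[Problem 10.1]{NT}. We will see that their examples lie exactly on the threshold of a more general theorem.

A simplified picture is as follows. Where the curvature is bounded one can unwrap the collapsing directions. In the limit this gives a Ricci flat $n$-manifold with a sheaf of nilpotent Lie algebras of Killing fields, whose local quotient is $X$. If the Killing fields are parallel then $X$ is Ricci flat. Once a singular set is present there are two ways for this to fail. The Bochner formula can pick up a flux from the singular set, and the sheaf can have unbounded holonomy around it. We show that both effects need a singular set which is visible in codimension two. The precise notion of unwrapping is the following.

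\begin{definition}
A point $x\in X$ is \emph{tame} if there are $\rho,v_0>0$ and, for all large $i$, local isometries $\pi_i:W_i^n\to M_i$ and points $w_i\in W_i$ such that $\pi_i(w_i)\to x$, the closed ball $\bar B_\rho(w_i)$ is compact, and $\Vol(B_\rho(w_i))\geq v_0$.
\end{definition}

A point near which the sectional curvatures stay bounded is tame, by means of the exponential map. So is a point near which the local universal covers do not collapse. Our main result is then:

\begin{theorem}\label{thm_main}
In the situation (\ref{eq_setup}) let $S$ be the set of points which are not tame. Assume
\begin{equation}\label{eq_hyp}
\cH^{k-2}(S)=0,\qquad \liminf_{R\to\infty}R^{-2}\nu(B_R(p))=0 .
\end{equation}
Then there is a closed set $\Sigma\subseteq X$ with $\cH^{k-2}(\Sigma)=0$ such that:
\begin{enumerate}
\item $X\setminus\Sigma$ is a connected Ricci flat Riemannian orbifold. After passing to a subsequence, the unwrapped limits above it are locally products $U^k\times\R^{n-k}$, with the collapse along the flat factor.
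\item $\nu=c\,\cH^k$ for a constant $c>0$, and $(X,d,\cH^k)$ is an $RCD(0,k)$ space.
\item If $x_i\to x$ and $|sec_i|\leq\Lambda$ on $B_r(x_i)$ for some fixed $r>0$, then $x\notin\Sigma$ and $|sec|\leq\Lambda$ near $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k\leq2$, vanishing $\cH^{k-2}$ measure means that the set is empty. The growth condition is automatic when $X$ is compact. Nothing is assumed about the rate of blow up near $S$, or about the topology of the $M_i$ there.
\end{remark}

Two cases with $S=\emptyset$ are worth stating separately. The first replaces the curvature bound by bounded covering geometry in the sense of Rong, see \cite{HRW}. The second gives an answer to the question of Naber and Tian.

\begin{theorem}\label{thm_cover}
In (\ref{eq_setup}) assume $diam(M_i)=1$. Assume there are $\rho,v_0>0$ such that for all $i$ and $x\in M_i$ we have $\Vol(B_\rho(\tilde x))\geq v_0$, where $\tilde x$ is a lift of $x$ to the universal cover of $B_{2\rho}(x)$. Then $\nu=c\,\cH^k$, and $X$ is a Ricci flat orbifold outside a closed set of Minkowski dimension at most $k-4$. If $k\leq3$ then $X$ is a flat orbifold.
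\end{theorem}

\begin{theorem}\label{thm_growth}
In (\ref{eq_setup}) assume $|sec_i|\leq\Lambda$ and $\liminf_{R\to\infty}R^{-2}\nu(B_R(p))=0$. Then $X$ is a Ricci flat orbifold with $|sec|\leq\Lambda$.
\end{theorem}

The two examples in \cite{NT} show that both conditions in (\ref{eq_hyp}) are sharp.

\begin{example}
The Ricci flat $K3$ surfaces of Gross and Wilson \cite{GW} collapse to a two sphere, with bounded curvature away from $24$ points. The limit metric is not flat on its smooth part. Taking products with fixed and with shrinking tori gives, for all $2\leq k\leq n-2$, compact limits with $\cH^{k-2}(S)<\infty$ which are not Ricci flat.
\end{example}

\begin{example}
The flat manifolds $(\mathbb{C}\times S^1)/\mathbb{Z}_i$, with the diagonal rotation action, converge to the plane with metric $dr^2+r^2(1+r^2)^{-1}d\theta^2$. Here $S=\emptyset$ and $\nu(B_R(0))=R^2$, but the curvature of the limit is positive.
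\end{example}

On the other hand Theorem \ref{thm_main} does cover sequences with bubbling, such as the $K3$ surfaces of Foscolo \cite{Fo} which collapse to $T^3/\mathbb{Z}_2$.

The closest earlier work which permits a singular set is in dimension four. Lott \cite{Lo2} studied almost Ricci flat four-manifolds with bounded Euler characteristic. He proved that a three dimensional limit is flat away from the blow up points, provided that this part is parabolic and the orbit length is bounded above. For abelian symmetry of higher rank, the same assumptions lead him to a twisted harmonic map equation for the fiber metric \cite[Proposition 2.10]{Lo2}. Sun and Zhang \cite{SZ} classified the collapsed limits of hyperk\"ahler $K3$ surfaces.

As in \cite{NT}, our proof starts from the center of the nilpotent algebra, and from the subharmonicity of the logarithmic size of Killing fields. In place of a maximum principle we use the identity
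\begin{equation}\label{eq_key}
\tfrac12\langle\nabla|K|^2,\nabla h\rangle=\nabla^2h(K,K),
\end{equation}
valid for a Killing field $K$ and a function $h$ with $Kh=0$. It bounds the flux of $\nabla\log|K|$ by the $L^1$ norm of the Hessian of a cutoff function, with no knowledge of $K$ near $S$. The conditions (\ref{eq_hyp}) make this norm small. The main difficulty is then the holonomy. We pass to the cover on which the center is trivial, prove a gradient estimate for the heat flow there, and use (\ref{eq_key}) again to show that all eigenvalues of the holonomy have modulus one.

The gradient estimate is related to removable singularity theorems for lower Ricci bounds. For instance Antonelli and Sz\'ekelyhidi \cite{AS} treat $L^\infty$ metrics on closed manifolds with singular set of codimension greater than $3-\frac1{n-1}$. Such results do not apply to our cover, which may a priori have infinitely many sheets and infinite volume near a single singular point. We use graphs of prescribed mean curvature to reach codimension two, and random data, invariant in law under the deck group, to handle the infinitely many sheets.

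The paper is arranged as follows. Section \ref{sec_notation} fixes notation. Section \ref{sec_frame} describes the unwrapped limit, and Section \ref{sec_cutoff} constructs the cutoff functions. Sections \ref{sec_gradient} and \ref{sec_heat} contain the estimates on the holonomy cover. In Section \ref{sec_parallel} we show that the Killing fields are parallel, and in Section \ref{sec_proof} we prove the theorems. Two analytic lemmas are postponed to the appendices.

\section{Notation}\label{sec_notation}

From now on we assume (\ref{eq_setup}) and (\ref{eq_hyp}), and we pass to subsequences freely. Tensor norms are Hilbert-Schmidt norms. We use the standard facts that $X$ is an $RCD(0,n)$ space, that $\nu$ is doubling and supports a Poincar\'e inequality, and that $\nu\ll\cH^k$, see \cite{CC2,CoN}. The next notion is the vanishing of the codimension two measure of Cheeger and Colding.

\begin{definition}
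A subset of $X$ is \emph{negligible} if for each $\delta>0$ it can be covered by countably many balls $B_{r_a}(x_a)$ with $r_a<\delta$ and $\sum r_a^{-2}\nu(B_{r_a}(x_a))<\delta$.
\end{definition}

Negligible sets have $\nu$ measure zero, and countable unions of them are negligible.

\begin{definition}
The \emph{weak harmonic radius} $r_w(y)$ of $y\in M_i$ is the supremum of those $r\leq1$ for which there is a local diffeomorphism $\varphi:B_r(0^n)\to M_i$ with $\varphi(0)=y$, such that the coordinates are harmonic for $g=\varphi^*g_i$ and $\|g-\delta\|_{C^0}+r\|\partial g\|_{C^0}\leq10^{-3}$.
\end{definition}

Requiring $\varphi$ to be injective gives the usual harmonic radius $r_h$. A sectional curvature bound near $y$ gives a lower bound for $r_w(y)$, see \cite[Lemma 2.1]{NT}.

\section{The Unwrapped Limit and its Frame Space}\label{sec_frame}

We may assume that for each $j$ the closures of $\{r_w<1/j\}\subseteq M_i$ converge to a closed, possibly empty, set $\Sigma_j\subseteq X$. Put
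\[
\Sigma=\bigcap_j\Sigma_j,\qquad \Omega=X\setminus\Sigma .
\]
Thus $r_w$ is locally uniformly bounded below over $\Omega$.

\begin{lemma}\label{lem_tame}
If $x$ is tame there is $s>0$ such that $\nu(B_r(\Sigma)\cap B_s(x))\leq C_\alpha r^\alpha$ for every $\alpha<4$ and all small $r$. In particular $\Sigma\setminus S$ is negligible and $\nu(\Sigma)=0$.
\end{lemma}
\begin{proof}
Let $s=\rho/10$ and $x_i=\pi_i(w_i)$. We count preimages as in the covering lemma of Kapovitch and Wilking \cite{KW}. Let $m$ be the number of preimages of $x_i$ in $B_{2s}(w_i)$. Lifting minimal geodesics shows that each point of $B_s(x_i)$ has at least $m$ preimages in $B_{3s}(w_i)$, and at most $m$ in $B_s(w_i)$. So for measurable $A\subseteq B_s(x_i)$,
\[
\frac{\Vol(A)}{\Vol(B_s(x_i))}\leq\frac{\Vol(\pi_i^{-1}(A)\cap B_{3s}(w_i))}{\Vol(B_s(w_i))}.
\]
Take $A=B_r(\{r_w<r\})\cap B_s(x_i)$ with $r<s$. The set in the numerator on the right lies in the $r$-neighborhood of $\{r_h\leq r\}\cap B_{4s}(w_i)$. Cheeger and Naber proved that in a noncollapsed ball with bounded Ricci curvature this neighborhood has volume at most $C_\alpha r^\alpha$, for every $\alpha<4$ (the tube estimate in \cite[Section 1]{ChN} and the remark following it). Taking $r=1/j$ and $i\to\infty$ gives the first claim.

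By doubling, $\Sigma\cap B_{s/2}(x)$ is negligible, and hence so is $\Sigma\setminus S$. Finally $\nu(S)=0$ because $\nu\ll\cH^k$.
\end{proof}

Choose countably many sequences of weak harmonic charts whose images in the limit lie in $\Omega$ and cover it. Let $T$ be the disjoint union of their domains, and write $\varphi_i:T\to M_i$ for the charts. On any compact subset of $T$ these are defined for large $i$. The following is the standard description of the limit as a Riemannian groupoid, see \cite[Section 5]{Lo1} and, for the present regularity, \cite[Section 3.1]{Lo2}.

\begin{prop}\label{prop_groupoid}
After passing to a subsequence:
\begin{enumerate}
\item $\varphi_i^*g_i$ converges in $C^{1,\alpha}_{loc}$, and weakly in $W^{2,q}_{loc}$ for all $q<\infty$, to a real analytic Ricci flat metric $g$ on $T$.
\item The local maps $\gamma$ with $\varphi_i\circ\gamma=\varphi_i$ converge to a closed complete pseudogroup $\cG$ of local isometries of $T$. The $\varphi_i$ converge to the quotient map $T\to T/\cG=\Omega$, and $d$ is locally the quotient distance.
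\item There is a locally constant $\cG$-invariant sheaf $\fn$ of nilpotent Lie algebras of Killing fields, whose local flows are exactly the elements of $\cG$ close to the identity.
\item If $FT$ is the orthonormal frame bundle then $Y=FT/\cG$ is a smooth $O(n)$-manifold, $FT\to Y$ is a submersion, and $Y/O(n)=\Omega$.
\end{enumerate}
\end{prop}

The last two items rest on Salem's theorem \cite{Sa}. Nilpotency comes from \cite{CFG} after smoothing the metrics as in \cite{PWY}, which does not change the maps $\gamma$. The manifold $Y$ is the frame space of \cite{NT}, and we give it the quotient of the canonical metric of $FT$.

We call $\cG$-invariant functions on $T$ \emph{basic}. We identify them with $O(n)$-invariant functions on $Y$ and with functions on $\Omega$. \emph{The Hessian $\nabla^2$ and the Laplacian $\triangle$ of a basic function are computed on $T$.} Let $\mu$ be the $O(n)$-invariant measure on $Y$ which projects to $\nu$.

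\begin{lemma}\label{lem_div}
If $Z$ is a $\cG$-invariant $C^1$ vector field on $T$, supported over a compact subset of $\Omega$, then $\int_\Omega\Div Z\,d\nu=0$. The measure $\mu$ has a smooth positive density, and for smooth basic $a,u$ we have
\begin{equation}\label{eq_div}
\Div_\mu(a\nabla^Yu)=\Div_T(a\nabla u).
\end{equation}
\end{lemma}
\begin{proof}
For $\chi\in C_c(T)$ define $\bar\chi_i(y)=\Vol(B_1(p_i))\sum_{\varphi_i(z)=y}\chi(z)$ on $M_i$, so that
\begin{equation}\label{eq_push}
\int_T\chi\cdot(f\circ\varphi_i)\,dv_{\varphi_i^*g_i}=\int_{M_i}\bar\chi_if\,d\nu_i .
\end{equation}
Fix a compact $Q\subseteq T$, a compact neighborhood $Q'$ of it, and a sufficiently small coordinate ball $U\subseteq T$. Let $\mathcal{L}_i$ be the set of lifts $\gamma:U\to T$ of $\varphi_i|_U$ whose image meets $Q$. By path lifting, for $z\in U$ the points $\gamma z$ are distinct, lie in $Q'$, and include all preimages of $\varphi_i(z)$ in $Q$. Hence $\#\mathcal{L}_i\cdot\Vol(\varphi_iU)\leq C$. As $\varphi_iU$ contains a ball of definite radius, the measures $\Vol(B_1(p_i))\sum_{\gamma\in\mathcal{L}_i}\delta_\gamma$ have bounded mass. They subconverge to a measure $m$ on maps which locally belong to $\cG$.

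After a diagonal argument, the $\bar\chi_i$ therefore converge uniformly to a basic function $\bar\chi$. If $\supp\chi\subseteq Q$ it equals $\int\chi\circ\gamma\,dm(\gamma)$ on $U$. By (\ref{eq_push}), $\chi\,dv_g$ projects to $\bar\chi\nu$. For smooth $\chi$ the function $\bar\chi$ is smooth, and $Z\bar\chi=\overline{Z\chi}$.

If $\chi\geq0$ and $\chi(z)>0$ then $\bar\chi(z)>0$. Indeed a bump function $\chi'$ in a tiny ball $V$ about $z$ has $\bar\chi'\not\equiv0$ on $V$. So $m$ charges the set of $\gamma$ with $\gamma V\cap V\neq\emptyset$, and these have $\chi(\gamma z)>0$.

Now choose $\chi$ with $\bar\chi>0$ on the support of $Z$, and put $Z'=Z/\bar\chi$. Then
\[
\int\Div Z\,d\nu=\int(\bar\chi\Div Z'+\overline{Z'\chi})\,d\nu=\int_T\Div(\chi Z')\,dv_g=0 .
\]
Up to a constant, $\bar\chi\mu$ is the image of $\chi\,dv_{FT}$ under a submersion, so $\mu$ is smooth and positive. Both sides of (\ref{eq_div}) are basic. Against a basic test function $f$ both integrate to $-\int a\langle\nabla u,\nabla f\rangle d\nu$, so they agree.
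\end{proof}

In particular the principal orbits form an open set $\Omega_0\subseteq X$ of full measure. It is a smooth Riemannian $k$-manifold on which $\nu$ has a smooth positive density.

\section{Construction of Cutoff Functions}\label{sec_cutoff}

Lemma \ref{lem_upper} of Appendix \ref{sec_upper} shows that when $k\geq3$ we have $\sup_{r\leq1}r^{-k}\nu(B_r(x))<\infty$ at every $x\in X$. Splitting $S$ into countably many pieces on which this supremum is bounded, we see from $\cH^{k-2}(S)=0$ that $S$ is negligible. For $k\leq2$ it is empty. By Lemma \ref{lem_tame}, $\Sigma$ is negligible. This fact and the growth condition enter the analysis only through the next lemma.

\begin{lemma}\label{lem_cutoff}
There are basic $\phi_j\in C_c^\infty(Y)$ with $0\leq\phi_j\leq1$, eventually equal to $1$ on each compact set, such that
\[
\int_\Omega\big(|\nabla^2\phi_j|+|\nabla\phi_j|^2\big)\,d\nu\to0 .
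\]
Moreover $\Omega$ is connected.
\end{lemma}
\begin{proof}
Choose $R>j$ with $R^{-2}\nu(B_R(p))<1/j$. Cover $\Sigma\cap\bar B_{2R}(p)$ by finitely many balls $B_{r_a}(x_a)$ meeting $\Sigma$, with $r_a<1/j$ and $\sum r_a^{-2}\nu(B_{r_a}(x_a))<1/j$.

For each of these balls $B_r$, including $B_R(p)$, and for large $i$, the corresponding ball of $M_i$ carries a Cheeger-Colding cutoff $\psi:M_i\to[0,1]$, see \cite{CC1}. It equals $1$ on $B_r$, is supported in $B_{2r}$, and satisfies $r|\nabla\psi|+r^2|\triangle\psi|\leq C(n)$. The integrated Bochner formula and doubling give $\int|\nabla^2\psi|\,d\nu_i\leq Cr^{-2}\nu_i(B_r)$.

Put $\Psi=1-\psi_R+\sum\psi_a$ and $\phi=b(\Psi)$, where $b$ is smooth and convex, $b(0)=1$, and $b=0$ on $[1,\infty)$. Since $\int\triangle\phi=0$ we have $\int b''(\Psi)|\nabla\Psi|^2=-\int b'(\Psi)\triangle\Psi$. Therefore, for large $i$,
\[
\int|\nabla^2\phi|\,d\nu_i\leq C\int|\nabla^2\Psi|\,d\nu_i\leq C/j .
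\]
Let $i\to\infty$. The functions $\phi$ subconverge uniformly, and weakly in $W^{2,q}_{loc}(T)$, to a basic function with compact support in $\Omega$. It equals $1$ on $B_R(p)\setminus B_{4/j}(\Sigma)$. The Hessian bound passes to the limit by lower semicontinuity and (\ref{eq_push}), used with $\chi\geq0$ such that $\bar\chi\leq1$, with equality on the support. Mollifying on $Y$ and averaging over $O(n)$ gives $\phi_j$. By Lemma \ref{lem_div}, $\int|\nabla\phi_j|^2\leq\int|\triangle\phi_j|\to0$.

If $U$ is a component of $\Omega$, the Lipschitz functions $\phi_j1_U$ tend to $1_U$ with energy tending to zero. By the Poincar\'e inequality $U$ has full measure, so $U=\Omega$.
\end{proof}

\section{Gradient Estimates on the Holonomy Cover}\label{sec_gradient}

Let $\fz$ be a locally constant $\cG$-invariant subsheaf of the center of $\fn$, of rank $l\geq1$. Let $\tilde T\to T$ be the covering whose points are pairs $(z,b)$, with $b:\R^l\to\fz_z$ a linear isomorphism. The pseudogroup $\cG$ acts on $\tilde T$, and commutes with the action $\gamma(z,b)=(z,b\gamma^{-1})$ of the discrete group $GL(l,\R)$. Elements of $\cG$ close to the identity act trivially on $\fz$, so $F\tilde T/\cG\to Y$ is a principal $GL(l,\R)$ covering.

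Let $\hat Y$ be the $O(n)$-saturation of one of its components, let $\Gamma\leq GL(l,\R)$ be the stabilizer of $\hat Y$, and let $\hat T\subseteq\tilde T$ be the corresponding open set. As $\Omega$ is connected, $\hat Y\to Y$ is an $O(n)$-equivariant principal covering with countable group $\Gamma$. The quotient $\hat Y/O(n)$ is connected.

We lift $\mu$ and $\phi_j$ to $\hat Y$, and define basic functions there as before, with Hessians computed on the Ricci flat manifold $\hat T$. The identity (\ref{eq_div}) persists, since it can be checked locally over the dense set $\Omega_0$.

Let $P_t$ be the minimal heat semigroup of $(\hat Y,\mu)$. It commutes with $O(n)$ and $\Gamma$. By Lemma \ref{lem_cutoff}, $(Y,\mu)$ is parabolic, hence stochastically complete. Brownian paths lift, so $\hat Y$ is stochastically complete too. We use the following standard consequences, see \cite{Gr}. First, $P_t1=1$ and $P_t$ preserves integrals. Second, for $\lambda>0$ and smooth bounded $f$, the only bounded solution of $\triangle u=\lambda(u-f)$ is
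\[
J_\lambda f=\lambda\int_0^\infty e^{-\lambda t}P_tf\,dt .
\]
Third, if $w$ is smooth and \emph{bounded} on $\hat Y\times[s,t]$ and $(\partial_t-\triangle)w\leq-h\leq0$, then
\begin{equation}\label{eq_max}
w(t)+\int_s^tP_{t-\tau}h(\tau)\,d\tau\leq P_{t-s}w(s).
\end{equation}
To apply this to $|\nabla P_tf|^2$ we must first know that it is bounded.

\begin{prop}\label{prop_lip}
If $f\in C_c^\infty(\hat Y)$ is basic then $\sup|\nabla P_tf|\leq\sup|\nabla f|$.
\end{prop}

The cutoff errors are small on $Y$ but need not be integrable on $\hat Y$. We bring all integrals down to $Y$ by averaging, in the manner of the mass transport principle of percolation theory. Let $\Xi=\{0,1\}^\Gamma$ with the shift action of $\Gamma$. Let $\E$ be expectation for the uniform product measure, which is invariant and has full support.

\begin{definition}
A family $(f_\xi)_{\xi\in\Xi}$ of basic functions is \emph{admissible} if $\xi\mapsto f_\xi\in C^\infty_{loc}(\hat Y)$ is continuous, $f_{\gamma\xi}\circ\gamma=f_\xi$, and
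\[
\sup_{\xi}\|f_\xi\|_\infty<\infty,\qquad|\nabla f_\xi|\leq1,\qquad\int_\Omega\E f_\xi^2\,d\nu<\infty .
\]
\end{definition}

The last integral makes sense because the expectation is $\Gamma$-invariant.

\begin{lemma}\label{lem_resolvent}
If $(f_\xi)$ is admissible then so is $(J_\lambda f_\xi)$.
\end{lemma}
\begin{proof}
Boundedness and equivariance are clear. Continuity follows from dominated convergence and interior estimates. For the two remaining bounds we approximate $J_\lambda$ by a nonlinear problem. Choose positive $\delta_j\to0$ with
\[
\int_\Omega\big(|\nabla^2\phi_j|+|\nabla\phi_j|^2\big)d\nu\leq\delta_j^3 .
\]
For the moment fix $j$, write $\phi=\phi_j$ and $\delta=\delta_j$, and suppress $\xi$.

Take a smooth compact invariant domain in $Y$ with $\supp\phi$ in its interior, and let $Y'$ be its double. Give $Y'$ a smooth invariant metric and measure which agree with the old ones on a neighborhood of $\supp\phi$. The covering doubles to a $\Gamma$-covering $\hat Y'\to Y'$. Let $f'$ be $f$ times a basic cutoff from $Y$ which is supported in that neighborhood and equals $1$ near $\supp\phi$. By equivariance and the compactness of $\Xi$, all derivatives of $f'$ are bounded. Lemma \ref{lem_cap}, applied to $v=\delta u$, gives a unique solution in $C^{2,\alpha}_b(\hat Y')$ of
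\begin{equation}\label{eq_cap}
\Div_\mu(\theta\nabla u)=\lambda(u-f'),\qquad\theta=(1+\delta^2|\nabla u|^2)^{-1/2},
\end{equation}
and $|u|\leq\sup|f|$. By uniqueness and the estimates of that lemma, $u$ is $O(n)$-invariant, $\Gamma$-equivariant and continuous in $\xi$. Integrating the divergence of $\E[u\theta\nabla u]$ over the closed manifold $Y'$ gives $\int_{Y'}\E[u(u-f')]\leq0$. Hence
\begin{equation}\label{eq_L2}
\int_{Y'}\E u^2+\int_{Y'}\E(u-f')^2\leq\int_\Omega\E f^2\,d\nu=:A^2 .
\end{equation}

Near $\supp\phi$ we now work on $\hat T$. By (\ref{eq_div}) the graph of $v$ in $\hat T\times\R$ has mean curvature $H=\delta\lambda(u-f)$. Put $\sigma=\theta\nabla v$ and $a=g^{-1}-\sigma\otimes\sigma$. The Laplacian of the graph is
\[
Lw=\theta\Div(\theta^{-1}a\nabla w)=\langle a,\nabla^2w\rangle-H\langle\sigma,\nabla w\rangle .
\]
If $II$ is its second fundamental form, the Jacobi equation for vertical translation reads
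\begin{equation}\label{eq_jacobi}
L\theta=-\big(|II|^2+Rc(\sigma,\sigma)\big)\theta-\theta^2\langle\nabla v,\nabla H\rangle .
\end{equation}
Since $Rc=0$ and $|\nabla f|\leq1$, we get $L\theta\leq-\lambda\delta^2\theta^2|\nabla u|(|\nabla u|-1)$.

Fix a smooth nondecreasing $\beta:\R\to[0,1]$ which vanishes exactly on $(-\infty,1]$. Put $B(s)=\beta(s)s(s-1)\geq0$ and
\[
G(\theta)=\int_0^\theta\beta\big(\delta^{-1}\sqrt{\tau^{-2}-1}\big)\,d\tau .
\]
Then $G$ is concave, $0\leq G(\theta)\leq\theta$, and $G'(\theta)=\beta(|\nabla u|)$. Consequently
\[
LG(\theta)\leq-\lambda\delta^2\theta^2B(|\nabla u|).
\]
The function $\theta^{-1}(\phi LG-GL\phi)$ is the divergence of $\theta^{-1}a(\phi\nabla G-G\nabla\phi)$. The expectation of this field descends to a $\cG$-invariant field on $T$, to which Lemma \ref{lem_div} applies. Using $G/\theta\leq1$, $|\sigma|\leq1$ and (\ref{eq_L2}) we obtain
\begin{align*}
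\lambda\delta^2\int_\Omega\phi\,\E[\theta B(|\nabla u|)]\,d\nu
&\leq-\int_\Omega\E\Big[\frac{G}{\theta}L\phi\Big]d\nu\\
&\leq\sqrt n\int_\Omega|\nabla^2\phi|\,d\nu+\delta\lambda A\|\nabla\phi\|_{L^2}.
\end{align*}
Restoring the index $j$, this says
\begin{equation}\label{eq_small}
\int_\Omega\phi_j\,\E[\theta_jB(|\nabla u_j|)]\,d\nu\leq\lambda^{-1}\sqrt n\,\delta_j+A\delta_j^{1/2}\to0 .
\end{equation}

Fix $\xi$. By the interior estimate of Lemma \ref{lem_cap} the $v_j=\delta_ju_j$ are bounded in $C^\infty_{loc}(\hat Y)$. So (\ref{eq_cap}), read as a linear equation for the bounded functions $u_j$, is locally uniformly elliptic with uniformly smooth coefficients. Thus the $u_j$ are bounded in $C^\infty_{loc}$, and $\theta_j\to1$. Every limit is a bounded solution of $\triangle u=\lambda(u-f)$, so $u_j\to J_\lambda f$.

Fatou's lemma and (\ref{eq_L2}) now give the $L^2$ bound. Fatou's lemma and (\ref{eq_small}) give $\int\E B(|\nabla J_\lambda f|)\,d\nu=0$. By continuity and full support, $|\nabla J_\lambda f_\xi|\leq1$ everywhere, for every $\xi$.
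\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lip}]
Assume $|\nabla f|\leq1$. Let $D$ be the finite set of $\alpha\in\Gamma\setminus\{1\}$ for which $\alpha(\supp f)$ meets $\supp f$, and put
\[
f_\xi=\sum_{\gamma\in\Gamma}\Big(\xi(\gamma)\prod_{\alpha\in D}\big(1-\xi(\gamma\alpha)\big)\Big)f\circ\gamma^{-1}.
\]
The nonzero terms have disjoint supports, so this family is admissible. When $\xi$ is the indicator function of the identity we have $f_\xi=f$. Iterating Lemma \ref{lem_resolvent} gives $|\nabla(J_{m/t})^mf|\leq1$ for all $m$, and $(J_{m/t})^mf\to P_tf$ in $L^2$.
\end{proof}

\section{Estimates for the Heat Flow}\label{sec_heat}

With Proposition \ref{prop_lip} available, the classical computations of Bakry-\'Emery and Li-Yau can be carried out on $\hat Y$. We use them to prove the following estimate, whose point is that it does not depend on $\sup|w|$.

\begin{prop}\label{prop_decay}
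Let $w$ be a bounded smooth basic function on $\hat Y$ such that
\begin{equation}\label{eq_w}
|\langle\nabla w,\nabla h\rangle|\leq|\nabla^2h|\quad\text{for all smooth basic }h.
\end{equation}
Then $|\nabla P_tw|\leq3\sqrt{n/t}$ for all $t>0$.
\end{prop}
\begin{proof}
Let $f\in C_c^\infty(\hat Y)$ be basic and $F=P_tf$. Then $F$, $|\nabla F|$ and $\triangle F=P_t\triangle f$ are bounded. By the Bochner formula on $\hat T$, the function $F^2+2t|\nabla F|^2$ is a subsolution of the heat equation. So (\ref{eq_max}) gives
\begin{equation}\label{eq_smoothing}
|\nabla P_tf|\leq(2t)^{-1/2}\|f\|_\infty .
\end{equation}
By bounded approximation this holds for all bounded basic functions.

Now suppose also that $f\geq0$ and $\int f\,d\mu=1$. For $\epsilon>0$ put $F_\epsilon=F+\epsilon$ and $e_\epsilon=|\nabla F|^2/F_\epsilon$. Then $e_\epsilon$ is bounded, and
\begin{equation}\label{eq_fisher}
(\partial_t-\triangle)e_\epsilon=-2F_\epsilon|\nabla^2\log F_\epsilon|^2 .
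\end{equation}
With $Q=-\triangle\log F_\epsilon$ we have $F_\epsilon Q=e_\epsilon-\triangle F$, and therefore
\[
(\partial_t-\triangle)\Big(t^2F_\epsilon Q-\frac n2tF_\epsilon\Big)\leq-\frac2nF_\epsilon\Big(tQ-\frac n2\Big)^2\leq0 .
\]
By (\ref{eq_max}), $e_\epsilon\leq\triangle F+\frac n{2t}F_\epsilon$. Let $\epsilon\to0$ and integrate. Since $\int\triangle F=\int P_t\triangle f=0$ we get $\int e_0\,d\mu\leq n/2t$. Next apply (\ref{eq_max}) to (\ref{eq_fisher}), integrate, and use Fatou's lemma. This gives, for $0<s<t$,
\begin{equation}\label{eq_hess}
\int_s^t\!\!\int F|\nabla^2\log F|^2\,d\mu\,d\tau\leq\frac n{4s}.
\end{equation}

By these bounds and (\ref{eq_w}), the field $w\phi_j\nabla F$ and its divergence are integrable over $\hat Y\times[s,t]$. The field is supported over a compact subset of $Y$, so summing over $\Gamma$ justifies the integration by parts
\[
\int w\phi_j(P_tf-P_sf)=-\int_s^t\!\!\int\big(\phi_jF\langle\nabla w,\nabla\log F\rangle+w\langle\nabla\phi_j,\nabla F\rangle\big).
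\]
The function $\sum_\gamma F\circ\gamma=P_\tau(\sum_\gamma f\circ\gamma)$ is bounded. Hence
\[
\Big(\int_{\hat Y}|\nabla\phi_j||\nabla F|\Big)^2\leq\int_{\hat Y}e_0\int_{\hat Y}F|\nabla\phi_j|^2\leq C(f,s)\int_\Omega|\nabla\phi_j|^2\to0 .
\]
Letting $j\to\infty$, and using (\ref{eq_w}), (\ref{eq_hess}) and the Cauchy-Schwarz inequality, we find $|\int f(P_tw-P_sw)|\leq(n(t-s)/4s)^{1/2}$. As $f$ was arbitrary,
\[
\|P_{3s}w-P_sw\|_\infty\leq\sqrt{n/2}.
\]
Applying $P_s$ and (\ref{eq_smoothing}) gives $|\nabla(P_{4s}w-P_{2s}w)|\leq\frac12\sqrt{n/s}$. Sum this over $s=2^{m-1}t$ with $m\geq0$. Since $|\nabla P_\tau w|\to0$ as $\tau\to\infty$ by (\ref{eq_smoothing}), the proposition follows.
\end{proof}

\section{The Holonomy of the Center and the Limit Killing Fields}\label{sec_parallel}

A section $K$ of $\fn$ annihilates every basic function $h$. Differentiating $\langle K,\nabla h\rangle=0$ along $K$, and using $\nabla_KK=-\frac12\nabla|K|^2$, gives (\ref{eq_key}). So if $e=\sum|K_a|^2$ for finitely many sections $K_a$, then
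\begin{equation}\label{eq_e}
|\langle\nabla e,\nabla h\rangle|\leq2e|\nabla^2h| .
\end{equation}
Let $\fz$ and $\Gamma$ be as in Section \ref{sec_gradient}. Each $c\in\mathbb{C}^l$ defines a complex Killing field $K_c$ on $\hat T$, whose germ at $(z,b)$ is $b(c)$. The function $|K_c|^2=|\mathrm{Re}\,K_c|^2+|\mathrm{Im}\,K_c|^2$ is basic, and $|K_{\gamma c}|\circ\gamma=|K_c|$.

\begin{lemma}\label{lem_eigen}
Every eigenvalue of every $\gamma\in\Gamma$ has modulus one.
\end{lemma}
\begin{proof}
Let $\gamma c=\kappa c$ with $c\neq0$. The function $u=\log|K_c|$ is finite almost everywhere, and $u-u\circ\gamma=\log|\kappa|$. Let $\chi_m:\R\to\R$ be smooth, equal to the identity on $[-m,m]$, constant near $\pm\infty$, and such that $0\leq\chi_m'\leq1$. Then $w_m=\chi_m(u)$ is smooth and bounded, and it satisfies (\ref{eq_w}) by (\ref{eq_e}).

Fix $y\in\hat Y$, and join it to the $O(n)$-orbit of $\gamma y$ by a path of length $d_0$. Proposition \ref{prop_decay} gives
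\[
|P_t(w_m-w_m\circ\gamma)(y)|=|P_tw_m(y)-P_tw_m(\gamma y)|\leq3d_0\sqrt{n/t}.
\]
The functions $w_m-w_m\circ\gamma$ are bounded by $|\log|\kappa||$ and converge almost everywhere to $\log|\kappa|$. Let $m\to\infty$, using $P_t1=1$, and then let $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem_one}
The sheaf $\fz$ has a nonzero parallel local section.
\end{lemma}
\begin{proof}
We use a classical argument of Burnside. Let $V\subseteq\mathbb{C}^l$ be a minimal nonzero $\Gamma$-invariant subspace. By Burnside's theorem finitely many $\gamma_a\in\Gamma$ span $End(V)$. By Lemma \ref{lem_eigen}, $|\tr_V(\gamma\gamma_a)|\leq\dim V$ for all $\gamma\in\Gamma$. The trace form is nondegenerate, so $\Gamma$ has bounded image in $GL(V)$ and preserves a Hermitian inner product.

For an orthonormal basis $c_a$ of $V$, the function $e=\sum|K_{c_a}|^2$ is then $\Gamma$-invariant, so it descends to $\Omega$. Locally $e=\sum|K_a|^2$ for real sections $K_a$ of $\fz$, not all zero. Since $T$ is Ricci flat, $\triangle e=2\sum|\nabla K_a|^2$. Since $\nabla K_a$ is skew, $|\nabla_{K_a}K_a|\leq|K_a||\nabla K_a|/\sqrt2$, and hence $|\nabla e|^2\leq e\triangle e$. It follows that
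\[
\triangle\log(1+e)\geq\frac{\triangle e}{(1+e)^2}\geq0 .
\]
By Lemma \ref{lem_div} and (\ref{eq_e}),
\[
\int_\Omega\phi_j\frac{\triangle e}{(1+e)^2}\,d\nu\leq-\int_\Omega\frac{\langle\nabla e,\nabla\phi_j\rangle}{1+e}\,d\nu\leq2\int_\Omega|\nabla^2\phi_j|\,d\nu\to0 .
\]
Thus $\triangle e=0$, and every $K_a$ is parallel.
\end{proof}

\begin{prop}\label{prop_parallel}
Every local section of $\fn$ is parallel.
\end{prop}
\begin{proof}
Let $\mathfrak{p}$ be the subsheaf of parallel sections of the center. It is $\cG$-invariant, and it is locally constant by analyticity. For $E\in\mathfrak{p}$ and $K\in\fn$ we have
\[
\nabla\langle K,E\rangle=-\nabla_EK=-\nabla_KE=0 .
\]
So the sections pointwise orthogonal to $\mathfrak{p}$ form an invariant locally constant subsheaf $\fn'$, and $\fn=\mathfrak{p}\oplus\fn'$. Moreover $\langle[K,K'],E\rangle=K\langle K',E\rangle=0$ for $K,K'\in\fn$, so $\fn'$ is an ideal.

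A nonzero ideal of a nilpotent Lie algebra meets the center. So if $\fn'\neq0$, its intersection $\fz$ with the center has positive rank, and this rank is constant because $\Omega$ is connected. But $\fz$ has no nonzero parallel section, contradicting Lemma \ref{lem_one}. Hence $\fn=\mathfrak{p}$.
\end{proof}

\section{Proof of Theorems \ref{thm_main}, \ref{thm_cover} and \ref{thm_growth}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_parallel} and the local de Rham theorem, near each $z\in T$ the metric is that of a product $U\times\R^m$, with $\fn$ acting by translations of $\R^m$. The factor $U$ is Ricci flat. The isotropy group $\cG_z$ is compact, and its Lie algebra consists of the sections of $\fn$ which vanish at $z$. So it is finite. A neighborhood of the image of $z$ in $\Omega$ is therefore isometric to $U/\cG_z$, and $m=n-k$. Together with Lemma \ref{lem_cutoff} this proves (1).

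A vector field on the orbifold $\Omega$ has the same divergence as its horizontal lift to $T$. By Lemma \ref{lem_div} and connectedness, $\nu=c\,\cH^k$ on $\Omega$. Since $\nu(\Sigma)=0$, every test function $f$ on the $RCD(0,n)$ space $X$ satisfies $\triangle f=\tr\Hess f$ almost everywhere, where $\Hess$ is the Hessian of $X$. The improved Bochner inequality $\Gamma_2(f)\geq|\Hess f|^2\nu$ of \cite{Gi} now gives $\Gamma_2(f)\geq\frac1k(\triangle f)^2\nu$. By \cite{EKS} this means that $X$ is $RCD(0,k)$.

The Bishop-Gromov inequality then gives
\begin{equation}\label{eq_lower}
\nu(B_r(x))\geq c'r^k\qquad(r\leq1),
\end{equation}
locally uniformly in $x$. As $\Sigma$ is negligible, $\cH^{k-2}(\Sigma)=0$. So $\nu=c\,\cH^k$ on all of $X$, which proves (2).

In the situation of (3) the weak harmonic radius is bounded below near $x_i$, so $x\in\Omega$. The bound $|sec|\leq\Lambda$ passes to $T$ because the curvature tensors converge weakly. It then passes to the totally geodesic factor $U$.
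\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cover}]
Every point is tame and $X$ is compact, so Theorem \ref{thm_main} applies. By Lemma \ref{lem_tame} and (\ref{eq_lower}), an $r$-separated subset of $\Sigma$ has at most $C_\alpha r^{\alpha-k}$ points, for each $\alpha<4$. This gives the dimension bound, and shows that $\Sigma=\emptyset$ if $k\leq3$. In these dimensions Ricci flat metrics are flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
Here $S=\emptyset$, and Theorem \ref{thm_main}.3 applies at every point.
\end{proof}

\section{Directions for Future Work}

Our argument needs an open set over which the sequence can be unwrapped. It therefore says nothing when small bubbles become dense, which an integral curvature bound would not prevent.

\begin{problem}
Suppose that $diam(M_i)=1$, $|Rc_i|\to0$ and $\int|Rm_i|^q\,d\nu_i\leq C$ for some $q>1$. Is $X$ Ricci flat on an open set of full measure?
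\end{problem}

In the borderline case one may hope for a quantitative form of Theorem \ref{thm_main}.

\begin{problem}
If $X$ is compact, is $\int_{\Omega_0}|Rc_X|\,d\nu$ bounded by $C(n)$ times the codimension two measure of $S$ with respect to $\nu$?
\end{problem}

\appendix

\section{The Capillarity Equation}\label{sec_cap}

The following is classical, and the gradient estimate is Korevaar's \cite{Ko}. We include the argument in the form we need. Write $C^{2,\alpha}_b$ for the space of functions with finite global $C^{2,\alpha}$ norm.

\begin{lemma}\label{lem_cap}
For $\lambda>0$ consider, on a smooth weighted manifold, the equation
\[
\Div_\mu\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=\lambda(v-F).
\]
\begin{enumerate}
\item If $|v|,|F|,|\nabla F|\leq M$ on a relatively compact ball, then $|\nabla v|$ at the center is bounded in terms of $M$, $\lambda$ and the ball. Higher derivatives are bounded in terms of these and the derivatives of $F$.
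\item On a covering of a closed weighted manifold, let $F$ be bounded with all its derivatives. Then there is a unique solution in $C^{2,\alpha}_b$. It is smooth, and $|v|\leq\sup|F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking a warped product with a circle, we may assume the measure is Riemannian. We use the notation of (\ref{eq_jacobi}), with $H=\lambda(v-F)$. Where $|\nabla v|\geq M$ we have $L\theta\leq C\theta$.

Let $0\leq\zeta\leq1$ be compactly supported in the ball and equal to $1$ at the center, and put $h=\zeta+(v-M)/4M$. Then $|Lh|\leq C$. Where $|\nabla v|$ is large, the gradient of $h$ along the graph has norm at least $1/8M$. For $N>0$ the function $(e^{Nh}-1)/\theta$ has a positive interior maximum, and there $Le^{Nh}\leq(e^{Nh}-1)L\theta/\theta$. If $|\nabla v|$ were large at that point we would get $N^2/64M^2\leq CN+C$, which is false for a fixed large $N$. So $|\nabla v|$ is bounded at the maximum. Since $h\geq\frac12$ at the center, it is bounded there too. The equation is now uniformly elliptic, and the De Giorgi and Schauder estimates finish (1).

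On a covering of a closed manifold, the Omori-Yau maximum principle gives uniqueness and the bound on $|v|$. For existence replace $F$ by $tF$ with $0\leq t\leq1$. The set of $t$ for which there is a solution contains $0$, and it is closed by (1). It is open because the linearization is uniformly elliptic with zeroth order coefficient $-\lambda$, hence an isomorphism $C^{2,\alpha}_b\to C^\alpha_b$.
\end{proof}

\section{Comparison of the Limit and Hausdorff Measures}\label{sec_upper}

This appendix is needed only to pass from $\cH^{k-2}(S)=0$ to the negligibility of $S$. The idea of correcting the entropy by the heat average of the logarithmic density is due to Ren \cite{Re}, who also regularizes the density and estimates its directional derivatives. The subsolution property of the Nash entropy goes back to Bamler \cite{Ba}; see \cite{Ge} for the static case. Here $\triangle$ and $\Hess$ are the operators of $(X,d,\nu)$.

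\begin{lemma}\label{lem_upper}
Let $k\geq3$. For every $o\in X$ there is $C$ such that $\nu(B_r(o))\leq Cr^k$ for $r\leq1$.
\end{lemma}
\begin{proof}
\emph{Step 1.} For $0<r\leq2$ put
\[
\ell_r(x)=\log\Big(r^{-k}\int\zeta(x,y)\,d\nu(y)\Big),\qquad\zeta=(1-d(x,y)/r)_+ .
\]
We claim that for all $h$ in the $L^2$ domain of $\triangle$,
\begin{equation}\label{eq_dir}
\|\langle\nabla\ell_r,\nabla h\rangle\|_{L^2}\leq C(n)\|\triangle h\|_{L^2}.
\end{equation}
First work on $M_i$, with $Z=\nabla h$. We have
\[
Z_x\!\int\zeta\,d\nu_i(y)=\int\big((Z_x+Z_y)\zeta+\zeta\triangle h(y)\big)\,d\nu_i(y).
\]
By the first variation formula, $|(Z_x+Z_y)d|$ is at most the integral of $|\nabla^2h|$ along the minimal geodesic from $x$ to $y$. Square, and apply the segment inequality \cite{CC1} on a cover by $r$-balls with bounded overlap. With the Bochner formula this gives
\[
\int\langle\nabla\ell_r,\nabla h\rangle^2\leq C\int|\nabla^2h|^2\leq C\int\big((\triangle h)^2+\epsilon_i|\nabla h|^2\big).
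\]
Given $h$ on $X$, convergence of resolvents provides $h_i\to h$ strongly in $H^{1,2}$ with $\triangle h_i\to\triangle h$ in $L^2$. For fixed $r$ the functions $\ell_r$ on $M_i$ are uniformly Lipschitz and converge locally uniformly. So the inner products converge weakly, see \cite{AH}, and (\ref{eq_dir}) follows.

Let $\omega$ be the density of $\nu$ on $\Omega_0$. As $r\to0$, $\ell_r$ converges locally uniformly on $\Omega_0$ to $\log\omega$ plus a constant. Since $\Omega_0$ has full measure, (\ref{eq_dir}) gives, when $h$ is also smooth on $\Omega_0$,
\begin{equation}\label{eq_weak}
\langle\nabla\ell_r,\nabla h\rangle\rightharpoonup\langle\nabla\log\omega,\nabla h\rangle=\triangle h-\tr\Hess h\quad\text{in }L^2 .
\end{equation}

\emph{Step 2.} The $\ell_r$ are bounded in $L^1_{loc}(X)$. Indeed they are uniformly bounded on a small closed ball $A\subseteq\Omega_0$. The function $G=(1-\triangle)^{-1}1_A$ is positive and Lipschitz, and tends to zero at infinity. For $\delta>0$ the function $h=(G-\delta)_+^3$ has compact support, and $\triangle h\geq3(G-\delta)_+^2(G-1_A)$. By (\ref{eq_dir}), $\int|\ell_r|\triangle h\leq C$. This bounds the integral of $|\ell_r|$ over $\{G>2\delta\}$.

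\emph{Step 3.} Let $p_t$ be the heat kernel of $X$, and put $f_t=p_t(o,\cdot)$ and
\[
N_t(x)=-\int p_t(x,y)\log p_t(x,y)\,d\nu(y),\qquad I(t)=\int\frac{|\nabla f_t|^2}{f_t}\,d\nu .
\]
We use the following standard consequences of the Gaussian estimates \cite{JLZ} and the improved Bochner inequality; proofs are in \cite[Section 2]{Re}. The last is meant in the sense of distributions.
\begin{gather*}
|N_t(x)-\log\nu(B_{\sqrt t}(x))|\leq C,\qquad\frac{d}{dt}N_t(o)=I(t)\leq\frac Ct,\\
I'\leq-2\int f_t|\Hess\log f_t|^2\,d\nu .
\end{gather*}
The reverse Poincar\'e inequality $2t|\nabla e^{t\triangle}h|^2\leq e^{t\triangle}(h^2)$ says, by duality, that $\int(\partial_ep_t)^2/p_t\,d\nu(y)\leq1/2t$ for each unit vector $e$ at $x\in\Omega_0$. Summing over $k$ orthonormal vectors,
\[
(\partial_t-\triangle)N_t=\int\frac{|\nabla_xp_t|^2}{p_t}\,d\nu(y)\leq\frac k{2t}.
\]
So $\cN_t=N_t-\frac k2\log t$ is a weak subsolution of the heat equation on $X$. Also $|\cN_{r^2}-\ell_r|\leq C$.

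\emph{Step 4.} Let $\chi:X\to[0,1]$ be a compactly supported Lipschitz cutoff with bounded Laplacian, equal to $1$ on $B_1(o)$. Outside $B_1(o)$ both $f_t$ and $\nabla f_t$ are bounded, uniformly for $t\leq1$. So by Step 2 all terms below which contain a derivative of $\chi$ are bounded. For $r,s\leq1$, differentiating $\int\chi f_{s-\tau}\cN_{r^2+\tau}$ in $\tau$, and then $\int\chi\ell_rf_t$ in $t$, gives
\[
\cN_{s+r^2}(o)\leq C+\int\chi\ell_rf_s\leq C+\int_s^1\!\!\int\chi\langle\nabla\ell_r,\nabla f_t\rangle\,d\nu\,dt .
\]
Let $r\to0$ and use (\ref{eq_weak}). We have $(\triangle-\tr\Hess)f_t=f_t(\triangle-\tr\Hess)\log f_t$, and $\int\chi f_t\triangle\log f_t=-I(t)+O(1)$ by the Gaussian estimates. With $a(t)=-\int\chi f_t\tr\Hess\log f_t$ we obtain
\[
N_s(o)+\frac k2\log\frac1s\leq C-\int_s^1I\,dt+\int_s^1a\,dt .
\]
Since $\int_s^1I\,dt=N_1(o)-N_s(o)$, this says $\int_s^1a\,dt\geq\frac k2\log\frac1s-C$.

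On the other hand $a^2\leq-\frac k2I'$ by the Cauchy-Schwarz inequality, so
\[
(tI)'\leq I-\frac{2t}ka^2\leq I-2a+\frac k{2t}.
\]
As $tI$ is bounded, integration gives $\int_s^1I\,dt\geq\frac k2\log\frac1s-C$. Hence $N_s(o)\leq\frac k2\log s+C$, which is the claim with $r=\sqrt s$.
\end{proof}

\end{document}
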